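# On the High-SNR Sum-Capacity of General Gaussian Multiaccess Relay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian multiaccess relay channel (MARC) with $K$ sources and $L$ full-duplex relays is considered without a degradedness assumption. For general channel gains, its capacity has been known only to within a gap that does not shrink with the signal-to-noise ratio (SNR). An outer bound results from revealing every message to every relay in advance, so that all relay power combines coherently at the destination. It is shown that the gap between this bound and the sum-capacity vanishes at high SNR if and only if the gains satisfy a rank condition. For $K\ge2$ the condition holds for almost all gains, however weak the source-relay links are. The same bound gives the capacity region to within a vanishing gap, except where all but a bounded part of the rate belongs to sources behind a cut of rank one. The achievable strategy combines partial decode-and-forward with lattice alignment at the relays. For a single relay, the sum-capacity gap is shown to be $\mathrm{SNR}^{-(1-1/m)}$ up to logarithmic factors, where $m$ is the number of distinct ratios between a source's gains to the destination and to the relay.

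## I. Introduction

In a multiaccess relay channel (MARC), independent sources send messages to a common destination with help from one or more relays [1]. The two basic relaying strategies of Cover and El Gamal [2] both apply to this network [3]. With *decode-and-forward* (DF), a relay learns the messages and can transmit coherently with the sources, but the source-relay links limit the rate. With *compress-and-forward* (CF), this limit disappears, but the relay and source inputs are independent and the coherent combining gain is lost.

Exact capacity results for the Gaussian MARC require special structure. DF is optimal under ergodic phase fading when the relay is close to the sources [3], a setting in which coherent combining is impossible. Sankar, Mandayam, and Poor [4] showed that DF achieves the sum-capacity of a class of degraded Gaussian MARCs. For general gains, quantize-map-and-forward [5] and noisy network coding [6] come within a constant number of bits of the cut-set bound. This constant does not decrease with the SNR, and the cut-set bound itself is loose for some Gaussian relay channels [7]. Amplify-and-forward approaches the cut-set bound in layered networks when the relays' received SNRs grow much faster than the destination's [8], [9]. To our knowledge, the sum-capacity for general fixed gains has been unknown even in the limit of small noise.

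We determine this limit. Let $f_j>0$ be the gain from transmitter $j$ to the destination, with unit transmit powers and noise variance $\sigma^2$. We show that for $K\ge2$ and almost all gains, the sum-capacity is

$$C_{\rm sum}=\frac12\log\frac{\Big(\sqrt{\sum_{k\text{ source}}f_k^2}+\sum_{l\text{ relay}}f_l\Big)^2}{\sigma^2}+o(1),\qquad\sigma\to0. \tag{1}$$

The right side is what *cognitive* relays, which know all messages in advance, would achieve. It does not involve the gains into the relays. We also identify exactly the gains for which (1) fails. For a single relay, they are those for which the source gains at the relay are proportional to the source gains at the destination. The degraded channels of [4] and the classical single-source relay channel lie in this exceptional class.

We prove two further results. First, the capacity region approaches that of the channel with cognitive relays, provided that enough rate lies outside every set of sources that is cut off by a rank-one channel. Second, for one relay, we find the exponent with which the error in (1) decays.

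The strategy rests on the following accounting. To obtain nearly all of the coherent gain, the part of each input that the relays do not know must have small amplitude $\eta$. That part then carries about $\log(1/\eta)$ fewer bits, and the missing bits must reach the relays ahead of time. We align the small signals on a lattice at one relay at a time. Reducing its output modulo the lattice gives that relay a clean side channel, whose rate can be made much larger than $\log(1/\eta)$. The lattice constraint costs rate across the cuts of the network. Cuts of rank two have ample rate to spare, and across the cut at the destination, the listening relay fills the space between lattice points with its own signal.

The ingredients come from earlier work. Partial DF and its combination with CF are due to [2], and DF is combined with noisy network coding in [11]. Cognitive relays, and relays informed through dedicated finite-rate links, are studied in [10]. Lattice alignment is used for interference networks in [12], [14] and for the dirty multiaccess channel in [13]. Our single-relay code also draws on decoding sums of lattice points [15], shift-map codes [16], and discrete Gaussian shaping [17]. The new step is to use alignment to recover the coherent combining gain at vanishing cost.

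Section II gives the channel model, and Section III the outer bounds. Section IV develops the coding strategy and the capacity results. Section V concludes.

## II. Channel Model and Preliminaries

Let $\mathcal K=\{1,\dots,K\}$ be the sources, $\mathcal L$ a set of $L\ge1$ relays, and $\mathcal T=\mathcal K\cup\mathcal L$. The outputs at the relays and at the destination $d$ are

$$Y_l=\sum_{j\in\mathcal T}h_{lj}X_j+Z_l\quad(l\in\mathcal L),\qquad Y_d=\sum_{j\in\mathcal T}f_jX_j+Z_d. \tag{2}$$

All quantities are real. The gains $f_j$, and the gains $h_{lk}$ for $k\in\mathcal K$, are nonzero. Changing signs of inputs, we take $f_j>0$. The gains between relays are arbitrary, and $h_{ll}=0$.

The noise vector is independent and identically distributed (i.i.d.) over time and Gaussian, with mean zero and covariance $\sigma^2\Phi$. The matrix $\Phi$ is positive definite with unit diagonal. Each transmitter has average power at most one over the code block. Unequal powers and noise levels are absorbed in the gains.

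Source $k$ encodes a uniform message $W_k$ of rate $R_k$, and the messages are independent. Each relay input is a function of that relay's past outputs. The capacity region $\mathcal C_{\rm MARC}$ is the closure of the set of tuples $\underline R$ achievable with vanishing error probability. We write $R_{\mathcal S}=\sum_{k\in\mathcal S}R_k$ and $\mathcal S^c=\mathcal K\setminus\mathcal S$. The sum-capacity $C_{\rm sum}$ is the maximum of $R_{\mathcal K}$ over $\mathcal C_{\rm MARC}$.

Logarithms are to base 2, $C(x)=\frac12\log(1+x)$, and $s=\log(1/\sigma)$. For random sequences of length $n$, let $\langle X,X'\rangle=\frac1n\sum_iE[X(i)X'(i)]$, with norm $\|X\|$. All constants, including those in $O(\cdot)$, depend only on $K$, $L$, the gains, and $\Phi$. Define

$$Q=\sum_{k\in\mathcal K}f_k^2,\qquad A=\sum_{l\in\mathcal L}f_l,\qquad G=(\sqrt Q+A)^2,\qquad C_{\rm coh}=C(G/\sigma^2).$$

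For a nonempty $\Omega\subseteq\mathcal T$, let $H_\Omega$ be the matrix of gains from $\Omega$ to the receivers $(\mathcal L\setminus\Omega)\cup\{d\}$. We call a nonempty $\mathcal S\subseteq\mathcal K$ *narrow* if $\mathcal S=\Omega\cap\mathcal K$ for some $\Omega$ that omits at least one relay and has $\operatorname{rank}H_\Omega=1$. Every single source is narrow. We call the MARC *proportional* if $\mathcal K$ is narrow, and *non-proportional* otherwise. Finally, let

$$t(\underline R)=\min_{\mathcal S\text{ narrow}}R_{\mathcal S^c}. \tag{3}$$

**Remark 1.** A MARC is non-proportional whenever no vector $(h_{l1},\dots,h_{lK})$ is a multiple of $(f_1,\dots,f_K)$. For $L=1$ this condition is also necessary, and $\mathcal S$ is narrow exactly when $f_k/h_{lk}$ is constant on $\mathcal S$. For almost all gains only single sources are narrow, so that $t(\underline R)=R_{\mathcal K}-\max_kR_k$.

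## III. Outer Bounds

Suppose that the relays know all messages, and that each spends a fraction $\beta_k$ of its power on repeating the codeword of source $k$. The destination then sees a Gaussian multiaccess channel. Writing $G_{\mathcal S}=\sum_{k\in\mathcal S}(f_k+A\sqrt{\beta_k})^2$, the rates achieved in this way form the region

$$\mathcal R_{\rm cog}=\bigcup_{\beta_k\ge0,\ \sum_k\beta_k=1}\big\{\underline R\ge0:\ R_{\mathcal S}\le C(G_{\mathcal S}/\sigma^2)\text{ for all }\mathcal S\subseteq\mathcal K\big\}. \tag{4}$$

By the Cauchy–Schwarz inequality $G_{\mathcal K}\le G$, with equality for $\beta_k=f_k^2/Q$. The next proposition is the $K$-source, $L$-relay form of the cognitive-relay converse in [10]. Both results of this section are proved in Appendix A.

**Proposition 1.** *We have $\mathcal C_{\rm MARC}\subseteq\mathcal R_{\rm cog}$. In particular, $C_{\rm sum}\le C_{\rm coh}$.*

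A causal relay cannot predict all of the signal that crosses a cut toward it. For a cut of rank one, the unpredictable part must have power of order at least $\sigma^2(2^{2R_{\mathcal S}}-1)$, and it does not combine coherently with that relay's input. This gives a second bound.

**Theorem 1.** *There is a constant $c>0$ such that, for every $\underline R\in\mathcal C_{\rm MARC}$ and every narrow $\mathcal S$,*

$$C_{\rm coh}-R_{\mathcal K}\ge C\Big(c\,\big(2^{-2R_{\mathcal S^c}}-2^{-2R_{\mathcal K}}\big)\Big). \tag{5}$$

*If $\mathcal K$ can be partitioned into $m$ narrow sets, then for some $c'>0$ and all small $\sigma$,*

$$C_{\rm coh}-C_{\rm sum}\ge c'\sigma^{2-2/m}. \tag{6}$$

**Remark 2.** One can always take $m=K$ in (6). For a proportional MARC one can take $m=1$, and then the gap does not vanish.

## IV. Aligned Partial Decode-and-Forward

We use the noisy network coding theorem in the following form.

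**Proposition 2** ([6, Theorem 1]). *Consider a memoryless network with one destination $d$, in which every other node $j$ has input $X_j$, output $Y_j$, and rate $R_j$. Fix independent inputs and test channels $p(\hat y_j|y_j)$. The rates are achievable if, for every nonempty set $\Omega$ of nodes other than $d$,*

$$R_\Omega<I(X_\Omega;\hat Y_{\Omega^c},Y_d\mid X_{\Omega^c})-I(Y_\Omega;\hat Y_\Omega\mid X_\Omega,X_{\Omega^c},\hat Y_{\Omega^c},Y_d).$$

The proof in [6] draws codebooks at random, independently for each block. Averaged over the codebooks, the error probability vanishes and the transmitted symbols are i.i.d. with the chosen distribution. A node with no output sends a codeword that depends only on its message. As in [6], we apply the result to non-finite alphabets through the usual quantization argument. Without relays, it is the multiaccess coding theorem.

Our codes are built on *frames* of $n$ channel uses. Each time in a frame is assigned to one source-relay pair $(k,l)$, and each pair receives $n/(KL)$ times. A *frame design* consists of the following mutually independent signals.

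1. *Cooperative signals* $U_k\sim\mathcal N(0,I_n)$, $k\in\mathcal K$. Source $k$ sends a multiple of $U_k$, and each relay sends a linear combination of $U_1,\dots,U_K$. We write $\tilde Y_l$ for the output of relay $l$ after all these contributions are subtracted.
2. *Direct signals.* Each transmitter $j$ in a chosen set $\mathcal J\subseteq\mathcal T$ adds a discrete random vector $F_j$.
3. *Side signals.* At a time $i$ assigned to $(k,l)$, source $k$ adds $\xi(i)/h_{lk}$. The $\xi(i)$ are i.i.d. uniform on $[-\Delta_0/4,\Delta_0/4]$, where $\Delta_0>0$ is a parameter.

A relay $l\in\mathcal J$ quantizes $\tilde Y_l$ through a test channel with output $\hat Y_l$. If $L=1$ and the relay is not in $\mathcal J$, it may instead add to its input a fixed function of its earlier values $\tilde Y_l(i')$ in the frame. The design is *aligned* if

$$h_{lj}F_j(i)\in\Delta_0\mathbb Z\quad\text{for all }j\in\mathcal J,\text{ whenever }i\text{ is assigned to }(k,l). \tag{7}$$

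**Lemma 1.** *Fix an aligned design in which every transmitter has mean power less than one. Let $R_k=R_k'+R_k''$ with $R_k',R_k''\ge0$, and $R_k''=0$ for $k\notin\mathcal J$. Then $\underline R$ is achievable if*

$$R_k'<\frac{\log(\Delta_0/\sigma)-4}{KL}\quad\text{for all }k, \tag{8}$$

*and if, for all $\mathcal A\subseteq\mathcal K$ and $\mathcal B\subseteq\mathcal J$ not both empty,*

$$\begin{aligned}n\big(R'_{\mathcal A}+R''_{\mathcal B\cap\mathcal K}\big)<{}&I\big(U_{\mathcal A},F_{\mathcal B};Y_d,\hat Y_{\mathcal J\setminus\mathcal B}\mid U_{\mathcal A^c},F_{\mathcal J\setminus\mathcal B},\xi\big)\\&-I\big(\tilde Y_{\mathcal B};\hat Y_{\mathcal B}\mid U_{\mathcal K},F_{\mathcal J},Y_d,\hat Y_{\mathcal J\setminus\mathcal B},\xi\big).\end{aligned} \tag{9}$$

*Here $\tilde Y$ and $\hat Y$ range over the relays in the indicated sets.*

The proof is in Appendix B. We now choose a design that nearly achieves $\mathcal R_{\rm cog}$.

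**Theorem 2.** *There is a constant $c_1$ such that, for every $\sigma>0$ and every $\underline R\in\mathcal R_{\rm cog}$, the tuple with entries*

$$\tilde R_k=\big(R_k-c_1\,2^{-t(\underline R)/(10KL)}\big)^+$$

*belongs to $\mathcal C_{\rm MARC}$.*

*Proof.* Write $t=t(\underline R)$, and let $\underline\beta$ satisfy (4) for $\underline R$. Put $\varrho=\max_k(1+A/f_k)^2$. Since $G_{\mathcal S}\le\varrho\sum_{k\in\mathcal S}f_k^2$, the rates $(R_k-\frac12\log\varrho)^+$ are achievable with silent relays. By enlarging $c_1$, we may therefore assume that $t$ exceeds any fixed constant. Then $K\ge2$ and

$$t\le R_{\mathcal K}\le C_{\rm coh}\le s+O(1). \tag{10}$$

*The design.* Take $n=KL$, $\mathcal J=\mathcal T$, and

$$B=\frac{t}{5KL},\qquad\eta=2^{-B/2},\qquad\Delta_0=2^{2t/5}\sigma.$$

Because $KL\ge2$, we have $\log(\eta/\Delta_0)\ge s-0.45t$, which is large by (10).

The cooperative input is $(1-2\eta)U_k$ at source $k$ and $(1-2\eta)\sum_k\sqrt{\beta_k}U_k$ at each relay. At a time assigned to $(k,l)$, give transmitter $j$ the *spacing* $\Delta_0/|h_{lj}|$ if $h_{lj}\ne0$, and the spacing $\sigma$ otherwise. In particular, relay $l$ has spacing $\sigma$. Let the $F_j(i)$ be independent, each uniform on the multiples of its spacing in $[-\eta/2,\eta/2]$.

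This design is aligned. The direct and side signals together have amplitude at most $\eta$, so each input has norm at most $1-\eta$. Finally, let $\hat Y_l=\tilde Y_l+\hat Z_l$, with independent $\hat Z_l\sim\mathcal N(0,\Delta_0^2I_n)$.

*The information terms.* The subtracted term in (9) is at most $nL\,C(\sigma^2/\Delta_0^2)=O(n\eta)$. Let $nI$ denote the first term, which is a sum over the $n$ times. Since the inputs are independent, we get a lower bound by keeping only some of the inputs in $(U_{\mathcal A},F_{\mathcal B})$ and conditioning on all the others.

We also use the following form of the Ozarow–Wyner bound [18]. Suppose that $\rho\in\{1,2\}$ symbols $F_j(i)$ have spacings $O(w)$ and can be estimated from an observation with root-mean-square error $O(w)$. Then their mutual information with it is at least $\rho\log(\eta/w)-O(1)$. To see this, add to each symbol an independent dither that is uniform over one spacing. Each sum is uniform on an interval of length at least $\eta/2$, and its conditional differential entropy is at most $\log w+O(1)$.

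There are three kinds of cuts.

(a) If $\mathcal A\ne\emptyset$, keeping $U_{\mathcal A}$ and $Y_d$ gives
$$I\ge C\big((1-2\eta)^2G_{\mathcal A}/\sigma^2\big)\ge C(G_{\mathcal A}/\sigma^2)-O(\eta)\ge s-O(1).$$

(b) Let $\mathcal A=\emptyset$ and $\mathcal L\subseteq\mathcal B$. At a time assigned to $(k,l)$, keep $F_l(i)$ and $Y_d(i)$. The bound above with $w=\sigma$ gives $I\ge s-B/2-O(1)$.

(c) Let $\mathcal A=\emptyset$ and $\mathcal L\not\subseteq\mathcal B$. Put $\rho=\min(2,\operatorname{rank}H_{\mathcal B})\ge1$, and invert a nonsingular $\rho\times\rho$ submatrix of $H_{\mathcal B}$. The bound with $w=\Delta_0$ gives $I\ge\rho(s-0.45t)-O(1)$.

*The rates.* Split $\tilde R_k=(R_k-c_1\eta)^+$ into $R_k'=\min(\tilde R_k,B)$ and $R_k''=\tilde R_k-R_k'$. The right side of (8) is $2B-4/(KL)$, so (8) holds.

Let $\Lambda=R'_{\mathcal A}+R''_{\mathcal B\cap\mathcal K}$. Each of the bounds (a)–(c) is large, so (9) holds if $\Lambda=0$. Suppose that $\Lambda>0$.

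*Case 1: $R_k''=0$ for every source $k\in\mathcal B\setminus\mathcal A$.* Then $\mathcal A\ne\emptyset$ and
$$\Lambda\le\tilde R_{\mathcal A}\le R_{\mathcal A}-c_1\eta\le C(G_{\mathcal A}/\sigma^2)-c_1\eta.$$
For sufficiently large $c_1$, (9) follows from (a).

*Case 2: $R_k''>0$ for some source $k\in\mathcal B\setminus\mathcal A$.* Then $R_k'=B$ is absent from $\Lambda$, so $\Lambda\le s-B+O(1)$. For large $t$ this gives (9) in (a) and (b). It also gives (9) in (c) with $\rho=2$, because $2s-0.9t\ge s+0.1t-O(1)$.

In (c) with $\rho=1$, the set $\mathcal B\cap\mathcal K$ is narrow. Hence $\Lambda\le R_{\mathcal K}-t\le s-t+O(1)$, and (9) holds again. Lemma 1 completes the proof. ∎

**Remark 3.** Theorems 1 and 2 involve the same quantity. As $\sigma\to0$, a family of tuples in $\mathcal R_{\rm cog}$ with $R_{\mathcal K}=C_{\rm coh}$ is at vanishing distance from $\mathcal C_{\rm MARC}$ if and only if $t(\underline R)\to\infty$.

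We can now characterize the channels for which (1) holds.

**Theorem 3.** *The gap $C_{\rm coh}-C_{\rm sum}$ tends to zero as $\sigma\to0$ if and only if the MARC is non-proportional. In that case*

$$C_{\rm sum}=C_{\rm coh}-O(\sigma^{\nu}),\qquad\nu=\frac{\min_{k\in\mathcal K}f_k^2}{10KLQ}.$$

*Proof.* Necessity is Remark 2. For sufficiency, take $\beta_k=f_k^2/Q$ and $R_k=\beta_kC_{\rm coh}$. Then $G_{\mathcal S}=G\sum_{k\in\mathcal S}\beta_k$, so $\underline R\in\mathcal R_{\rm cog}$ by the concavity of $C(\cdot)$. Every narrow set omits a source, so $t(\underline R)\ge C_{\rm coh}\min_k\beta_k$. The result follows from Theorem 2 and Proposition 1. ∎

**Remark 4.** The cut-set bound for independent sources lies between $C_{\rm sum}$ and $C_{\rm coh}$. It is therefore asymptotically tight for every non-proportional MARC.

Neither DF nor CF has this property. If the relay inputs are uncorrelated with the source inputs, the received signal power is at most $Q+A^2<G$. With one relay $r$ and the Gaussian DF inputs of [4], the relay requires $R_{\mathcal K}\le C(\sum_k\alpha_kh_{rk}^2/\sigma^2)$, where $\alpha_k$ is the fraction of power carrying fresh information. Full coherent gain needs $\alpha_k\to0$ for all $k$, and this bound then falls arbitrarily far below $C_{\rm coh}$.

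For a single relay, a finer design attains the exponent in (6).

**Theorem 4.** *Consider a MARC with one relay $r$, and let $m$ be the number of distinct values among the ratios $f_k/h_{rk}$. There are constants $c',c''>0$ such that, for all small $\sigma$,*

$$c'\sigma^{2-2/m}\le C_{\rm coh}-C_{\rm sum}\le c''\sigma^{2-2/m}\big(\log(1/\sigma)\big)^{8m+12}. \tag{11}$$

The lower bound is (6), by Remark 1. The upper bound is proved in Appendix C. There the low-order digits of each source's current input contain the high-order digits of its next input. The relay uses them to predict the *sum* of the source signals at the destination one step ahead. It needs to decode only $O(\log\log(1/\sigma))$ message bits per channel use.

**Example 1.** Let $K=2$, $L=1$, $f_1=f_2=1$, $f_r=\sqrt2$, and $(h_{r1},h_{r2})=(0.1,0.2)$, with independent noises. The sum-capacity is $\frac12\log(8/\sigma^2)$, with an error of order $\sigma$ up to logarithmic factors. CF achieves at most $C(4/\sigma^2)$, and DF at most $C(0.05/\sigma^2)$. If $h_{r2}$ is changed to $0.1$, the channel becomes proportional and the cut around the sources gives $C_{\rm sum}\le C(2.02/\sigma^2)$. The limit drops by almost a full bit.

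**Example 2.** Let $K=2$ and $f_j=1$ for all $j$, with $L$ relays and generic gains $h_{lj}$. Then $C_{\rm sum}=\frac12\log\big((L+\sqrt2)^2/\sigma^2\big)+o(1)$. Noisy network coding alone achieves at most $C((L+2)/\sigma^2)$, so it loses more than $\frac12\log L$ bits in the limit.

## V. Concluding Remarks

We have determined the high-SNR sum-capacity, including its constant term, of every non-proportional Gaussian MARC. In these channels causal relays are asymptotically as useful as relays that know all messages. The same holds throughout the part of the capacity region where $t(\underline R)$ is large. For one relay, the inner and outer bounds also agree on the exponent of the remaining gap.

These results are asymptotic. Their constants depend on the gains and deteriorate as the channel approaches a proportional one. We have not determined the limit for proportional channels, which include the single-source relay channel, or the boundary of the region where $t(\underline R)$ stays bounded. For several relays, the exact exponent of the gap also remains open.

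## Appendix A. Outer Bounds: Proofs

Consider a sequence of codes with vanishing error probability. Subtract from each input its mean sequence. This does not increase any power or change any mutual information below. We pass to a subsequence along which the bounded quantities $b_k$ and $a$ defined below converge, and we omit the vanishing terms in Fano's inequality.

### A. Proof of Proposition 1

Let $T=\sum_{l\in\mathcal L}f_lX_l$, so that $\|T\|\le A$. Put $T_k=E[T|W_k]$ and $b_k=\|T_k\|^2$. The $T_k$ are mutually orthogonal, and $T_0=T-\sum_kT_k$ is orthogonal to every function of a single message. Thus $\|T_0\|^2\le b_0:=A^2-\sum_kb_k$.

Given $W_{\mathcal S^c}$, the destination can subtract $\sum_{k\in\mathcal S^c}(f_kX_k+T_k)$. The remaining signal has power

$$\Big\|\sum_{k\in\mathcal S}(f_kX_k+T_k)+T_0\Big\|^2\le\sum_{k\in\mathcal S}(f_k+\sqrt{b_k})^2+b_0=:p_{\mathcal S}.$$

Each $Z_d(i)$ is independent of the messages and of all earlier outputs. Fano's inequality and the Gaussian maximum-entropy bound therefore give $R_{\mathcal S}\le C(p_{\mathcal S}/\sigma^2)$.

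It remains to remove $b_0$. Fix nonnegative weights $\mu_k$, labeled so that $\mu_1\ge\dots\ge\mu_K$. Define $\underline R^*$ by $R^*_{\{1,\dots,j\}}=C(p_{\{1,\dots,j\}}/\sigma^2)$ for $j=1,\dots,K$. Summation by parts gives $\sum_k\mu_kR_k\le\sum_k\mu_kR_k^*$.

The tuple $\underline R^*$ is a corner of the Gaussian multiaccess region with powers $(f_1+\sqrt{b_1})^2+b_0$ and $(f_k+\sqrt{b_k})^2$, $k\ge2$. The first power is at most $(f_1+\sqrt{b_1+b_0})^2$, so $\underline R^*\in\mathcal R_{\rm cog}$.

The region $\mathcal R_{\rm cog}$ is compact and closed under decreasing rates. It is convex because each $C(G_{\mathcal S}/\sigma^2)$ is concave in $\underline\beta$. Since the weights were arbitrary, $\underline R\in\mathcal R_{\rm cog}$. ∎

### B. Proof of Theorem 1

Let $\Omega$ be a cut showing that $\mathcal S$ is narrow, and put $X_\Omega^+=\sum_{j\in\Omega}f_jX_j$. Let $\mathcal F_i$ consist of $W_{\mathcal S^c}$ and the outputs of $(\mathcal L\setminus\Omega)\cup\{d\}$ before time $i$. It determines every input outside $\Omega$ at time $i$. Define

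$$e(i)=X_\Omega^+(i)-E[X_\Omega^+(i)\mid\mathcal F_i],\qquad a=\|e\|^2.$$

Every row of $H_\Omega$ is a multiple of the destination's row. Apart from terms determined by $\mathcal F_i$, the outputs across the cut are thus $vX_\Omega^+(i)$ plus noise, for a fixed vector $v$. Let $\Phi'$ be the corresponding submatrix of $\Phi$, and $\kappa=v^T\Phi'^{-1}v$. Fano's inequality, the chain rule, and concavity give

$$2^{2R_{\mathcal S}}-1\le\kappa a/\sigma^2. \tag{12}$$

Choose a relay $l\notin\Omega$, and let $X'=\sum_{j\ne l}f_jX_j$. The source inputs are orthogonal, so $\|X'\|\le A':=\sqrt G-f_l$. Since $e(i)=X'(i)-E[X'(i)|\mathcal F_i]$, the sequence $e$ is orthogonal to both $X_l$ and $X'-e$. Hence

$$\langle X',X_l\rangle\le\|X'-e\|\le\sqrt{A'^2-a}\le A'-\frac{a}{2A'}.$$

It follows that $\|X'+f_lX_l\|^2\le G-f_la/A'$, and so $2^{2R_{\mathcal K}}-1\le(G-f_la/A')/\sigma^2$. Combining this with (12), for $c=f_l/(\kappa A')$,

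$$2^{2R_{\mathcal K}}+c\,(2^{2R_{\mathcal S}}-1)\le2^{2C_{\rm coh}}.$$

Dividing by $2^{2R_{\mathcal K}}$, and taking the smallest $c$ over the finitely many cuts, gives (5).

For (6), take $\underline R$ with $R_{\mathcal K}=C_{\rm sum}$. One of the $m$ narrow sets has $R_{\mathcal S^c}\le(1-1/m)C_{\rm sum}$. Moreover $C_{\rm sum}=s+O(1)$, because $C(Q/\sigma^2)\le C_{\rm sum}\le C_{\rm coh}$. Substituting in (5) gives (6). ∎

## Appendix B. Proof of Lemma 1

Define an auxiliary memoryless network, one use of which is one frame. It has a node with input $U_k$ and rate $nR_k'$ for each source. It also has a node with input $F_j$ for each $j\in\mathcal J$, whose rate is $nR_j''$ for a source and zero for a relay. Relay nodes observe $\tilde Y_l$, and the destination observes $(Y_d,\xi)$. A relay outside $\mathcal J$ is treated as part of the channel. Since $\xi$ is independent of the inputs, (9) is the condition of Proposition 2 for this network.

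Use superblocks $b=0,1,\dots,N$, each consisting of many frames and using independent random codebooks. In superblock $b$, the code of Proposition 2 carries messages $w'_{k,b}$ and $w''_{k,b}$ of rates $R_k'$ and $R_k''$. At the times assigned to $(k,l)$, the side signal is a random codeword for the *next* message $w'_{k,b+1}$. The messages with $b=0$ or $b=N+1$ are fixed and known.

Suppose that the relays know all $w'_{k,b}$ at the start of superblock $b$. They can then send and subtract the cooperative signals. At a time assigned to $(k,l)$, (7) gives

$$\tilde Y_l(i)\bmod\Delta_0=\big(\xi(i)+Z_l(i)\big)\bmod\Delta_0.$$

This is a memoryless channel that does not involve the direct signals. Its mutual information is at least

$$\log(\Delta_0/2)-\tfrac12\log(2\pi e\sigma^2)>\log(\Delta_0/\sigma)-4.$$

By (8), each relay decodes every $w'_{k,b+1}$ by the end of superblock $b$, with vanishing error probability.

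The destination decodes backward from $b=N$. Once it knows the messages $w'_{k,b+1}$, it knows $\xi$ in superblock $b$. Averaged over the side codebooks, $\xi$ is i.i.d. and independent of the other messages and codebooks of that superblock. The superblock therefore has the law of the auxiliary network, and its messages are decoded with vanishing error probability. A union bound covers the finitely many decoding steps.

By the law of large numbers, each empirical power converges to its mean, which is less than one. A node that is about to exceed its energy budget falls silent, and this event has vanishing probability. Selecting good codebooks and letting $N\to\infty$ proves the lemma. ∎

## Appendix C. Proof of Theorem 4

For $m=1$ the upper bound follows from $C_{\rm sum}\ge C(Q/\sigma^2)$. Let $m\ge2$, write $\theta_k=f_k/h_{rk}$, and label the sources so that $\theta_1,\dots,\theta_m$ are distinct. We apply Lemma 1 with $\mathcal J=\{1,\dots,m\}$, so the subtracted term in (9) is absent. Throughout, $\sigma$ is small, and *negligible* means $o(\sigma^a)$ for every $a>0$.

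### A. Parameters

Let $g=\lceil s\rceil$, $J=g^{2m+1}$, and $n=K\lceil\sigma^{-2}\rceil$. Define

$$\tau=g^2\sigma,\qquad\Delta_0=gJ\tau=g^{2m+4}\sigma,\qquad\Delta_1=gJ\Delta_0=g^{4m+6}\sigma,$$

$$M=\big\lceil(g/\Delta_1)^{1/m}\big\rceil,\qquad\delta=M\Delta_1,\qquad\Delta_2=gM^{m-1}\Delta_1.$$

Then $\Delta_2\mathbb Z\subset\Delta_1\mathbb Z\subset\Delta_0\mathbb Z$, and

$$g^2\le M\Delta_2\le2g^2,\qquad\delta^2\le4g^{8m+12}\sigma^{2-2/m}. \tag{13}$$

It suffices to achieve the sum-rate $C_{\rm coh}-O(\delta^2)$.

### B. Source Signals

Each source $k\le m$ uses integer digits $q_k(i)$, which are zero unless $m<i\le n$. Let $[x]_\delta$ be $x$ rounded toward zero to a multiple of $\delta$. Define functions of an integer $q$ by

$$T_{k,0}(q)=\theta_k\Delta_2q,\qquad\tilde T_{k,j}=[T_{k,j}]_\delta,\qquad T_{k,j+1}=\frac{\theta_k}{M}\tilde T_{k,j}\qquad(0\le j\le m-2),$$

and put

$$V_k(i)=\sum_{j=0}^{m-1}T_{k,j}\big(q_k(i+j)\big),\qquad\tilde V_k(i)=\sum_{j=0}^{m-2}\tilde T_{k,j}\big(q_k(i+j)\big).$$

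Then $\tilde V_k(i)\in\delta\mathbb Z$, $\tilde V_k(1)=0$, and

$$V_k(i)/\theta_k=\Delta_2q_k(i)+\tilde V_k(i+1)/M. \tag{14}$$

By induction on $j$, $|T_{k,j}(q)|\le|\theta_k|^{j+1}\Delta_2M^{-j}|q|$ and

$$T_{k,j}(q)=\theta_k^{j+1}\Delta_2M^{-j}q+O(\Delta_1). \tag{15}$$

Let $v_k=f_k^2(1-\delta^2)/2$ for all $k\in\mathcal K$, and let $\varphi_v$ be the $\mathcal N(0,v)$ density. Draw the digits in the order $i=n,n-1,\dots,m+1$. Given the later digits, (14) confines $V_k(i)$ to a coset of $\theta_k\Delta_2\mathbb Z$. Choose it from this coset with probabilities proportional to $\varphi_{v_k}$. The resulting law is symmetric, so $V_k$ has mean zero.

Poisson summation gives, uniformly in $u$ and for small $d^2/v$,

$$d\sum_{x\in u+d\mathbb Z}\varphi_v(x)=1+O\big(e^{-2\pi^2v/d^2}\big).$$

We combine this with the identity

$$\varphi_v(x)\varphi_w(y-x)=\varphi_{v+w}(y)\,\varphi_{vw/(v+w)}\Big(x-\frac{vy}{v+w}\Big).$$

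Conditionally on the later digits, for $i>m$, we obtain two properties.

**(P1)** Every value of $q_k(i)$ has probability $O(\Delta_2)$.

**(P2)** Let $\Gamma\sim\mathcal N(0,w)$ be independent, with $w$ bounded away from zero and infinity. The density of $V_k(i)+\Gamma$ is $\varphi_{v_k+w}$ times a factor that differs from one by a uniformly negligible amount.

By (P2), $E[V_k(i)^2]-v_k$ is negligible, and $V_k(i)$ has uniformly sub-Gaussian tails.

Let $V^*=\max_{k\le m,\,i>m}|V_k(i)|$. Since $|\tilde V_k(i)|=O(\Delta_2\max|q|)$ and $M$ is large, (14) gives $\Delta_2\max|q|=O(V^*)$. Let $\mathcal G$ be the event that $V^*\le g$ and that all noise samples in the frame have magnitude at most $g\sigma$. Both $\Pr(\mathcal G^c)$ and $E[(V^*)^2 1_{\mathcal G^c}]$ are negligible. By (13), $M^{1-m}\le\delta/g$. Therefore $|V_k(i)-\tilde V_k(i)|=O(\delta+\delta V^*/g)$, and

$$\|V_k-\tilde V_k\|=O(\delta). \tag{16}$$

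Sources 1 and 2 also use independent digits $e_k(i)$, uniform on $\{-J,\dots,J\}$ for $1\le i<n$. All other values of $e_k(i)$ are zero. Let $\xi_k(i)=\xi(i)$ at the times assigned to source $k$, and zero otherwise. The source inputs are

$$f_kX_k=\begin{cases}\sqrt{v_k}\,U_k+V_k+\theta_k(\Delta_0e_k+\xi_k),&k\le m,\\ \sqrt{2v_k}\,U_k+\theta_k\xi_k,&k>m.\end{cases}$$

Thus $F_k=(V_k+\theta_k\Delta_0e_k)/f_k$, which is in one-to-one correspondence with the digits of source $k$. By (14), the design is aligned.

For $i\le m$, (14) gives $V_k(i)=O(V^*/M)$. Hence each source has power at most $1-\delta^2+O(\Delta_1^2)<1$. We write $U_0$ for the sum of the cooperative terms in $\sum_kf_kX_k$.

### C. Relay Operation

With sums over $k\le m$, the relay observes

$$\tilde Y_r(i)=\Delta_2\sum_kq_k(i)+\frac1M\sum_k\tilde V_k(i+1)+\Delta_0(e_1+e_2)(i)+\xi(i)+Z_r(i).$$

The first three terms lie in $\Delta_2\mathbb Z$, $\Delta_1\mathbb Z$, and $\Delta_0\mathbb Z$. On $\mathcal G$, the second is $O(\Delta_2/g)$, the third is $O(\Delta_1/g)$, and $|\xi(i)+Z_r(i)|<\Delta_0/2$. Successively rounding to these three lattices and subtracting therefore recovers all three terms on $\mathcal G$.

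Define

$$P(i)=U_0(i)+\sum_k\tilde V_k(i)+\tau(e_1+e_2)(i-1).$$

Let $\hat P(i)$ be the same expression with the relay's estimates from time $i-1$, and let $\hat P(1)=P(1)=U_0(1)$. The estimates are always $O(g^2)$ and are correct on $\mathcal G$. So $\|\hat P-P\|$ is negligible, uniformly in the value of $\xi$. The relay sends

$$f_rX_r=\gamma\hat P,\qquad\gamma=A(1-\delta^2)/\|P\|.$$

Its power is less than one.

Let $X_{\rm s}=U_0+\sum_kV_k+\Delta_0(\theta_1e_1+\theta_2e_2)$. The first $m$ times contribute $O(m/n)=O(\delta^2)$ to any of the mean squares considered here. Using (16),

$$\|X_{\rm s}\|^2=Q+O(\delta^2),\qquad\|X_{\rm s}-P\|=O(\delta). \tag{17}$$

In particular $\gamma\to A/\sqrt Q$. After removing the side signals, the destination has

$$Y'=X_{\rm s}+\gamma\hat P+Z_d.$$

### D. Decoding the Direct Signals

We show that on $\mathcal G$ all digits can be recovered from $(Y_d,U_{\mathcal K},\xi)$. Removing the cooperative signals from $Y'$ leaves

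$$Y''(i)=\sum_k\big(V_k(i)+\gamma\tilde V_k(i)\big)+\Delta_0(\theta_1e_1+\theta_2e_2)(i)+\gamma\tau(e_1+e_2)(i-1)+Z_d(i).$$

The last three terms are $O(\Delta_1)$.

Suppose that the digits $q_k(i')$ with $i'<i$ are known, where $m<i\le n$. For each $j=0,\dots,m-1$, subtract their exact contribution from $Y''(i-j)$. We claim that the remainder is

$$\omega_j\Delta_2M^{-j}\Big(\sum_{k\le m}\theta_k^{j+1}q_k(i)+O(1/g)\Big), \tag{18}$$

where $\omega_j=1+\gamma$ for $j\le m-2$ and $\omega_{m-1}=1$.

The digits later than $i$ contribute $O(gM^{-j-1})$, which is $O(\Delta_2M^{-j}/g)$ by (13). For $j\le m-2$, all other errors are $O(\delta)$ by (15), while $\Delta_2M^{-j}\ge g\delta$. For $j=m-1$, the digit $q_k(i)$ does not occur in $\tilde V_k(i-j)$. The other errors are then $O(\Delta_1)$, while $\Delta_2M^{-j}=g\Delta_1$. This proves (18).

The matrix $(\theta_k^{j+1})$ is an invertible Vandermonde matrix. So (18) determines each integer $q_k(i)$ to within $O(1/g)$, and hence exactly. Induction on $i$ recovers all the $q_k$.

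Subtract their contribution from $Y''$ and work backward from $e_1(n)=e_2(n)=0$. Given $e_1(i+1)$ and $e_2(i+1)$, the output at time $i+1$ determines $(e_1+e_2)(i)$ to within $O(1/g)$. The output at time $i$ determines $(\theta_1e_1+\theta_2e_2)(i)$ to within $O(1/g)$. Since $\theta_1\ne\theta_2$, both digits are recovered.

If every value of a discrete variable $F$ has probability at most $2^{-H}$, and $F$ is recovered from $Y$ with error probability $\epsilon$, then $I(F;Y)\ge(1-\epsilon)H-1$. This is data processing for the event of correct recovery. Together with (P1), it shows that (9) holds for $\mathcal A=\emptyset$ with

$$R_k''=\begin{cases}\log(J/\Delta_2)-c_2,&k=1,2,\\ \log(1/\Delta_2)-c_2,&3\le k\le m,\end{cases}$$

for a sufficiently large constant $c_2$. By (13) and the definition of $M$, we have $m\log(1/\Delta_2)=s-(6m+5)\log g+O(1)$. Therefore

$$R''_{\mathcal K}=s-(2m+3)\log g+O(1). \tag{19}$$

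### E. Total Information at the Destination

Condition on any value of $\xi$. By (17),

$$\|X_{\rm s}+\gamma P\|^2\ge\big(\|X_{\rm s}\|+\gamma\|P\|\big)^2-\gamma\|X_{\rm s}-P\|^2\ge G-O(\delta^2).$$

Hence $\|Y'\|^2\ge G+\sigma^2-O(\delta^2)$. We next show that $Y'$ is nearly Gaussian, by a coupling argument of the kind used in [19].

Write $U_0=\Gamma_0+\dots+\Gamma_m$ with independent $\Gamma_k\sim\mathcal N(0,wI_n)$. The variance $w$ is bounded away from zero and infinity. Then $Y'=(1+\gamma)\Gamma_0+W$, where $W$ is independent of $\Gamma_0$ and

$$\Big\|W-(1+\gamma)\sum_{k=1}^m(V_k+\Gamma_k)\Big\|=O(\delta).$$

Apply (P2) successively for $i=n,\dots,m+1$. On these coordinates, the joint density of $\sum_k(V_k+\Gamma_k)$ equals an i.i.d. zero-mean Gaussian density up to a factor negligibly different from one. A maximal coupling of the two has negligible mean-square error, since the fourth moments are bounded. The first $m$ coordinates add $O(m/n)$. Thus $W$ can be coupled with an i.i.d. zero-mean Gaussian vector $W^*$ so that $\|W-W^*\|=O(\delta)$.

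By the joint convexity of relative entropy,

$$D\big(Y'\,\big\|\,W^*+(1+\gamma)\Gamma_0\big)\le\frac{n\|W-W^*\|^2\log e}{2(1+\gamma)^2w}=O(n\delta^2).$$

Among the laws $\mathcal N(0,vI_n)$, the divergence from $Y'$ is smallest at $v=\|Y'\|^2$, where it equals $\frac n2\log(2\pi e\|Y'\|^2)-h(Y')$. Consequently

$$h(Y_d\mid\xi)\ge\frac n2\log\big(2\pi e(G+\sigma^2)\big)-O(n\delta^2).$$

Given all inputs and $\xi$, the unknown part of $Y_d$ is $Z_d+\gamma(\hat P-P)$. Its norm exceeds $\sigma$ by at most a negligible amount. For some constant $c_3>0$ we conclude that

$$I(U_{\mathcal K},F_{\mathcal J};Y_d\mid\xi)\ge n\big(C_{\rm coh}-c_3\delta^2\big). \tag{20}$$

This unknown part is also independent of $U_{\mathcal K}$. Hence, for each $k$, the information between $U_k$ and $Y_d$, given $\xi$ and all other inputs, is at least $n(s-O(1))$.

### F. Choice of Rates

Give every source the same cooperative rate $R_k'=B$, where

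$$KB=C_{\rm coh}-2c_3\delta^2-R''_{\mathcal K}=(2m+3)\log g+O(1)$$

by (19). Since $\log(\Delta_0/\sigma)=(2m+4)\log g$, condition (8) holds for small $\sigma$.

Condition (9) was verified for $\mathcal A=\emptyset$ in Part D. For $(\mathcal A,\mathcal B)=(\mathcal K,\mathcal J)$ it follows from (20). In every other case $\mathcal A\ne\emptyset$, so the right side of (9) is at least $n(s-O(1))$. The left side omits one of the rates $B$ or $R_k''$, $k\le m$, from a total of $s+O(1)$. Each of these rates tends to infinity, so (9) holds for small $\sigma$.

By Lemma 1, $C_{\rm sum}\ge C_{\rm coh}-2c_3\delta^2$. With (13), this proves (11). ∎

## References

[1] G. Kramer and A. J. van Wijngaarden, "On the white Gaussian multiple-access relay channel," in *Proc. IEEE Int. Symp. Inf. Theory*, 2000.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

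[3] G. Kramer, M. Gastpar, and P. Gupta, "Cooperative strategies and capacity theorems for relay networks," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[4] L. Sankar, N. B. Mandayam, and H. V. Poor, "On the sum-capacity of degraded Gaussian multiaccess relay channels," arXiv:0804.0385, 2008.

[5] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:1002.3188.

[7] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[8] I. Marić, A. Goldsmith, and M. Médard, "Multihop analog network coding via amplify-and-forward: The high SNR regime," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[9] B. Liu and N. Cai, "Multi-hop analog network coding: An amplify-and-forward approach," arXiv:1203.4867, 2012.

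[10] D. Gündüz, O. Simeone, A. J. Goldsmith, H. V. Poor, and S. Shamai, "Multiple multicasts with the help of a relay," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[11] J. Hou and G. Kramer, "Short message noisy network coding with a decode-forward option," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[12] G. Bresler, A. Parekh, and D. N. C. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[13] T. Philosof, R. Zamir, U. Erez, and A. Khisti, "Lattice strategies for the dirty multiple access channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[14] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[15] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

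[16] B. Chen and G. W. Wornell, "Analog error-correcting codes based on chaotic dynamical systems," *IEEE Trans. Commun.*, vol. 46, 1998.

[17] C. Ling and J.-C. Belfiore, "Achieving AWGN channel capacity with lattice Gaussian coding," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[18] L. H. Ozarow and A. D. Wyner, "On the capacity of the Gaussian channel with a finite number of input levels," *IEEE Trans. Inf. Theory*, vol. 36, 1990.

[19] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.
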